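\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}

\title{The symmetries of exponential-algebraic dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be the field of exponentially algebraic complex numbers. We determine, unconditionally, the automorphism group of the geometry of exponential-algebraic dependence on $\C$. Every automorphism comes from a unique field automorphism, and the group is an extension of $k^\times\rtimes\Aut(k)$ by a simple group. We also prove that the automorphisms of Zilber's exponential field which fix its exponentially algebraic elements form a simple group.
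\end{abstract}

\maketitle

\section{Introduction}

Our subject is the following problem.

\begin{prob}\label{problem}
Determine the automorphism group of the combinatorial geometry $\cG$ of exponential-algebraic dependence on $\C$.
\end{prob}

We write $\ecl$ for exponential-algebraic closure and $k$ for the countable field $\ecl(\emptyset)$. The points of $\cG$ are the sets $\ecl(x)$ with $x\in\C\setminus k$. An automorphism is a permutation of the points which preserves dependence and independence. For ordinary algebraic dependence, Evans and Hrushovski \cite{EH} showed that every such permutation comes from a field automorphism, and Lascar \cite{L1,L2} showed that $\Aut(\C/\overline{\Q})$ is simple. The exponential problem has the following answer.

\begin{thm}\label{main}
Each automorphism of $\cG$ is induced by a unique field automorphism of $\C$. There is an exact sequence
$$1\longrightarrow S\longrightarrow\Aut(\cG)\longrightarrow k^\times\rtimes\Aut(k)\longrightarrow 1$$
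in which $S$ is simple and is contained in every non-trivial normal subgroup of $\Aut(\cG)$.
\end{thm}

Here $\Aut(k)$ is the automorphism group of the pure field. Theorem \ref{mainfull} says exactly which automorphisms of $\C$ occur. Schanuel's conjecture is not assumed. The transcendence input is Ax's theorem \cite{A}, in the form given to it by Kirby \cite{K1}. We also rely on the work of Bays and Kirby \cite{BK} and on Kirby's analysis \cite{K3} of the exponential function ``blurred'' by $k^\times$.

The first half of the argument represents $\cG$ in a projective space, by means of the derivations which respect $\exp$. The cross-ratio of the points given by $x$, $y$, $x-y$ and $x/y$ is then $x/y$, and this recovers the field. In the second half we show that a non-trivial automorphism moves many exponentially transcendental elements independently of themselves. This lets us build any element of $S$ from four conjugates of a given non-trivial element and its inverse.

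The second half applies equally to the pseudo-exponential fields constructed by Zilber \cite{Z1}, and gives the following.

\begin{thm}\label{zilber}
Let $\B$ be Zilber's exponential field of some uncountable cardinality. The automorphisms of $\B$ which fix $\ecl(\emptyset)$ pointwise form a simple group.
\end{thm}

Zilber conjectured that his field of cardinality continuum is isomorphic to $(\C,\exp)$. Mycielski asked whether $(\C,\exp)$ has an automorphism other than the identity and complex conjugation. We settle neither of these. Problem \ref{problem} is the counterpart of Mycielski's question for the geometry, and the elements of $S$ are only required to commute with $\exp$ up to factors from $k^\times$.

The closest earlier result about $\cG$ is Kirby's theorem \cite{K3} that the blurred versions of $(\C,\exp)$ and of Zilber's field are isomorphic. It supplies many automorphisms of $\cG$ but does not classify them, and we know of no earlier treatment of Problem \ref{problem} or Theorem \ref{zilber}. The theorem of Evans and Hrushovski was extended to other field extensions by Gismatullin \cite{G}. Analogues of Lascar's theorem were obtained by Konnerth \cite{Ko} for differentially closed fields, by Evans, Ghadernezhad and Tent \cite{EGT} for some countable Hrushovski constructions, and by Blossier, Chatzidakis, Hardouin and Martin-Pizarro \cite{BCHM} for fields with operators. Zilber's field interprets arithmetic and is not saturated, so we obtain the necessary amalgamation from excellence and Kummer theory.

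Section 2 recovers a field from its geometry of differentials. Section 3 establishes the amalgamation of isomorphisms and uses it to adapt Lascar's argument. Section 4 states and proves the full versions of both theorems.

\section{Exponential derivations and cross-ratios}

Representing a dependence relation by differentials is an idea that goes back to Ingleton \cite{I}. It is convenient to work in the following generality.

\begin{defn}
A \emph{differential pregeometry} consists of a field $F$ of characteristic zero and an $F$-vector space $\cD$ of derivations $F\to F$ which is closed under commutators. For $x\in F$, let $dx$ be the linear functional $D\mapsto Dx$ on $\cD$. For $B\subseteq F$, let $\cl(B)$ be the set of $x$ such that $dx$ lies in the $F$-span of $\{db:b\in B\}$.
\end{defn}

The operator $\cl$ is a pregeometry, with dimension denoted by $\dim$, and its closed sets are subfields. We put $k=\cl(\emptyset)$. For $x\notin k$ we write $[x]$ for the point $\cl(x)$ of the associated geometry, and we identify it with the subspace $\langle dx\rangle$ when convenient. All pregeometries in this section are assumed to have infinite dimension.

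An exponential field is a field $F$ of characteristic zero with a homomorphism $\exp:F\to F^\times$. Its derivations satisfying $D\exp(x)=\exp(x)Dx$ for all $x$ are closed under commutators, so they define a differential pregeometry. For a finite tuple $x$ and a closed set $C$, put
$$\delta(x/C)=\td(x,\exp(x)/C)-\ldim_\Q(x/C).$$
The next statement collects Theorems 1.1--1.3 of \cite{K1}.

\begin{fact}\label{kirby}
In an exponential field, $\cl=\ecl$. If $C$ is closed then $\delta(x/C)\geq\dim(x/C)$. Moreover, $\dim(x)$ is the minimum of $\delta(x,y/k)$ over all finite tuples $y$.
\end{fact}

We return to an arbitrary differential pregeometry.

\begin{lem}\label{partials}
Let $x_1,\dots,x_n$ be independent and suppose $dz=\sum a_i\,dx_i$. Then each $a_i$ lies in $\cl(x_1,\dots,x_n)$.
\end{lem}

\begin{proof}
Choose $D_i\in\cD$ with $D_ix_i=1$ and $D_ix_j=0$ for $j\neq i$. Then $a_i=D_iz$. Let $D\in\cD$ kill every $x_j$. The commutator $[D,D_i]$ also kills every $x_j$, so both $D$ and $[D,D_i]$ kill $z$. Hence $Da_i=[D,D_i]z+D_iDz=0$. Thus $da_i$ vanishes on the common kernel of the $dx_j$ and so lies in their span.
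\end{proof}

\begin{lem}\label{bounded}
Let $C$ be closed, with $\dim(F/C)$ infinite. Let $g:F\to F$ be a field embedding such that $g(x)\in\cl(C\cup\{x\})$ for all $x$. Then either $g$ is the identity or $g(F)\subseteq C$.
\end{lem}

\begin{proof}
We take all differentials modulo the span of $\{dc:c\in C\}$. For $x\notin C$, write $dg(x)=a(x)\,dx$. If $x,y$ are independent over $C$ then
$$a(x+y)(dx+dy)=a(x)\,dx+a(y)\,dy,$$
so $a(x)=a(y)$. Any two elements outside $C$ can be compared with a third, so $a(x)$ is a constant $a$. If $a=0$ then $g(F)\subseteq C$.

Suppose $a\neq0$. For $x,y$ independent over $C$ we have
$$a(y\,dx+x\,dy)=dg(xy)=a(g(y)\,dx+g(x)\,dy).$$
So $g$ fixes every element outside $C$. Every element of $F$ is a difference of two of these.
\end{proof}

Four distinct one-dimensional subspaces of a two-dimensional vector space can be written, in order, as $\langle e\rangle$, $\langle f\rangle$, $\langle e-f\rangle$, $\langle e-rf\rangle$. The scalar $r\neq0,1$ is their cross-ratio. Consider four distinct points $[x],[y],[z],[w]$ with $dz=a\,dx+b\,dy$ and $dw=a'\,dx+b'\,dy$. Their cross-ratio is $ab'/(a'b)$, which lies in $\cl(x,y)$ by Lemma \ref{partials}.

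The quadruples in the next proof are, up to a sign, those used in \cite{EH}. Taking their cross-ratios removes the need for the group configuration theorem.

\begin{prop}\label{reconstruct}
Let $F$ and $F'$ be differential pregeometries, with $|k|<|F|$. Every isomorphism $\alpha$ between their geometries is induced by a unique field isomorphism $\sigma:F\to F'$.
\end{prop}

\begin{proof}
Let $x,y\in F$ be independent. Since $y\,d(x/y)=dx-(x/y)\,dy$, the points $[x]$, $[y]$, $[x-y]$, $[x/y]$ are distinct and collinear. Let $s(x,y)\in F'$ be the cross-ratio of their images under $\alpha$.

Step 1: $s(x,y)$ depends only on $x/y$. Let $u\notin\cl(x,y)$. For $v\in\{x,y,x-y\}$, the points $[u],[v],[uv]$ are distinct and collinear. So $\alpha[v]$ and $\alpha[uv]$ have the same image modulo the subspace $\alpha[u]$. The quotient map is injective on both $\alpha[x]+\alpha[y]$ and $\alpha[ux]+\alpha[uy]$. The two quadruples have the same fourth point, and therefore $s(ux,uy)=s(x,y)$.

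For $r\notin k$ it follows that $s(ry,y)=s(ry',y')$ whenever $y,y'$ are independent over $r$. Comparing with a third element, we see that
$$\sigma(r)=s(ry,y)$$
does not depend on the choice of $y\notin\cl(r)$.

Step 2: if $r,r'$ are independent then
\begin{equation}\label{rules}
\sigma(rr')=\sigma(r)\sigma(r')\qquad\text{and}\qquad\sigma(1-r)=1-\sigma(r).
\end{equation}
Take $z\notin\cl(r,r')$ and put $y=r'z$ and $x=ry$. Choose generators $e_1,e_2,e_3$ of $\alpha[x],\alpha[y],\alpha[z]$ such that $\alpha[x-y]=\langle e_1-e_2\rangle$ and $\alpha[y-z]=\langle e_2-e_3\rangle$. The subspace $\alpha[x-z]$ lies both in the sum of these two and in $\langle e_1,e_3\rangle$, so it is $\langle e_1-e_3\rangle$. By definition,
$$\alpha[x/y]=\langle e_1-\sigma(r)e_2\rangle,\qquad\alpha[y/z]=\langle e_2-\sigma(r')e_3\rangle.$$
The same reasoning gives $\alpha[x/z]=\langle e_1-\sigma(r)\sigma(r')e_3\rangle$, which is the first identity.

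The quadruple defining $s(y-x,y)$ is $[y-x],[y],[x],[x/y]$. With $e=e_2-e_1$ and $f=e_2$, its image is $\langle e\rangle$, $\langle f\rangle$, $\langle e-f\rangle$, $\langle e-(1-\sigma(r))f\rangle$. This is the second identity.

Step 3: $\sigma$ extends to a field embedding. Put $\sigma(0)=0$. For $a\neq0$, put $\sigma(a)=\sigma(au)/\sigma(u)$, where $u\notin\cl(a)$. If $u,u'$ are independent over $a$ then $\sigma(au)\sigma(u')=\sigma(auu')=\sigma(au')\sigma(u)$, so the choice of $u$ does not matter. By \eqref{rules}, the new definition extends the old one. It is multiplicative, since for $u\notin\cl(a,b)$ we have
$$\frac{\sigma(abu)}{\sigma(u)}=\frac{\sigma(abu)}{\sigma(bu)}\cdot\frac{\sigma(bu)}{\sigma(u)}.$$
The second identity in \eqref{rules} now gives $\sigma(y-x)=\sigma(y)-\sigma(x)$ whenever $x/y\notin k$. Interchanging $x$ and $y$ gives $\sigma(-1)=-1$. Hence $\sigma(c+u)=\sigma(c)+\sigma(u)$ whenever $u\notin\cl(c)$. For arbitrary $a,b$, take $u\notin\cl(a,b)$. Then
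$$\sigma(a+b)+\sigma(u)=\sigma(a+(b+u))=\sigma(a)+\sigma(b)+\sigma(u),$$
so $\sigma$ is additive.

Step 4: $\sigma$ is an isomorphism and induces $\alpha$. Regard $\alpha$ as an isomorphism between the lattices of closed sets. Let $r\notin k$ and let $y,y'$ be independent over $r$. By the remark on cross-ratios preceding the proposition,
$$\sigma(r)\in\alpha(\cl(r,y))\cap\alpha(\cl(r,y'))=\alpha(\cl(r)).$$
If $a\in k^\times$ then $\sigma(a)=\sigma(au)/\sigma(u)$ lies in $\alpha(\cl(u))$ for every $u\notin k$, and so in $\alpha(k)$. Thus $\sigma(x)\in\alpha(\cl(x))$ for all $x\in F$.

The same construction applied to $\alpha^{-1}$ gives an embedding $\tau:F'\to F$, and $\tau\sigma(x)\in\cl(x)$ for all $x$. The field $F$ is too large to embed in $k$, so Lemma \ref{bounded} shows that $\tau\sigma$ is the identity. Hence $\tau$ is bijective, with inverse $\sigma$. The inclusions obtained for $\sigma$ and $\tau$ now give $\sigma(\cl(x))=\alpha(\cl(x))$. Uniqueness also follows from Lemma \ref{bounded}.
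\end{proof}

For exponential fields we can say which isomorphisms arise.

\begin{prop}\label{lambda}
Let $F,F'$ be exponential fields of infinite dimension, with $k,k'$ the closures of $\emptyset$. A field isomorphism $\sigma:F\to F'$ preserves $\ecl$ if and only if $\sigma(k)=k'$ and there is $\lambda\in k'^\times$ such that
\begin{equation}\label{twist}
\sigma(\exp(x))\in k'^\times\exp(\lambda\sigma(x))\quad\text{for all }x\in F.
\end{equation}
The element $\lambda$ is then unique.
\end{prop}

\begin{proof}
Suppose $\sigma$ preserves $\ecl$, and put $E(y)=\sigma(\exp(\sigma^{-1}(y)))$. For $y\notin k'$ we have $[E(y)]=[y]$. So $dE(y)/E(y)=\lambda(y)\,dy$ with $\lambda(y)\neq0$, and $\lambda(y)\in\ecl(y)$ by Lemma \ref{partials}. The identity $E(y+z)=E(y)E(z)$ gives $\lambda(y)=\lambda(z)$ for independent $y,z$. Thus $\lambda(y)$ is a constant $\lambda$, which lies in $\ecl(y)\cap\ecl(z)=k'$. Now $E(y)/\exp(\lambda y)$ has differential zero for every $y\in F'$, which is \eqref{twist}. Differentiating \eqref{twist} shows that $\lambda$ is unique.

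Conversely, the stated conditions give $\delta(x/k)=\delta(\lambda\sigma(x)/k')$ for all tuples $x$. The map $x\mapsto\lambda\sigma(x)$ is a bijection, so Fact \ref{kirby} gives $\dim(x)=\dim(\lambda\sigma(x))=\dim(\sigma(x))$.
\end{proof}

\section{Amalgamation and an argument of Lascar}

We treat two structures $(M,\Gamma)$ at once.
\begin{enumerate}
\item[(B)] $M$ is Zilber's field of some uncountable cardinality and $\Gamma$ is the graph of $\exp$.
\item[(C)] $M=\C$ and $\Gamma=\{(x,y):y\in k^\times\exp(x)\}$.
\end{enumerate}
In both cases $\cl=\ecl$ and $k=\cl(\emptyset)$, and $G$ denotes the group of field automorphisms of $M$ which preserve $\Gamma$ and fix $k$ pointwise. Closed sets are algebraically closed fields which contain the exponentials and logarithms of their elements. The closure of a countable set is countable \cite{Z1}. A set is \emph{small} if its cardinality is less than $|M|$. Thus $M$ has dimension $|M|$ over any small set.

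A \emph{partial isomorphism} is a bijection between subsets of $M$ containing $k$ which is the identity on $k$ and agrees on each finite set with an automorphism of $(M,\Gamma)$. Partial isomorphisms preserve dependence and independence.

By a \emph{subspace} we mean a $\Q$-subspace $U\subseteq M$ containing $k$. We put $K_U=\Q(U,\exp(U))$ and $\Gamma_U=\{(x,y)\in\Gamma:x\in U\}$. An \emph{isomorphism} $U\to U'$ is a field isomorphism $K_U\to K_{U'}$ over $k$ which takes $\Gamma_U$ onto $\Gamma_{U'}$. The subspace $U$ is \emph{strong} if $\td(x,\exp(x)/K_U)\geq\ldim_\Q(x/U)$ for all finite tuples $x$.

Closed sets are strong by Fact \ref{kirby}, and directed unions of strong subspaces are strong. If $U$ is strong and $c\in M$ then there is a least strong subspace containing $U$ and $c$, and it has finite linear dimension over $U$. See Section 4 of \cite{BK}.

The structure (B) is a quasiminimal pregeometry structure by Sections 6, 8 and 9 of \cite{BK}. The structure (C), with the elements of $k$ named, is one by \cite{K3} and Section 11 of \cite{BK}. We record the consequences we need. Part (1) below comes from the homogeneity of these structures for finitely generated strong subfields. Parts (2) and (3) are the countable extension results of Section 2 of \cite{K2}. Part (4) is excellence, proved in \cite{BHHKK}, in the form used in Section 3 of \cite{K2}.

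\begin{fact}\label{qm}
Let $H$ and $H'$ be countable closed sets.
\begin{enumerate}
\item Every isomorphism between strong subspaces is a partial isomorphism.
\item Let $Y$ be finite. A partial isomorphism $f$ with domain $H\cup Y$ and $f(H)=H'$ extends to an isomorphism $\cl(H\cup Y)\to\cl(H'\cup f(Y))$.
\item Let $X,X'$ be countable and independent over $H,H'$ respectively. Any isomorphism $H\to H'$ and bijection $X\to X'$ have a common extension to an isomorphism $\cl(H\cup X)\to\cl(H'\cup X')$.
\item Suppose $\dim(H)$ is infinite and $Y=\{y_1,\dots,y_n\}$ is independent over $H$. Put $H_i=\cl(H\cup(Y\setminus\{y_i\}))$ and let $2\leq j\leq n$. A partial isomorphism with domain $H_1\cup\dots\cup H_j$ which takes each of these sets onto a closed set extends to an isomorphism from $\cl(H\cup Y)$ onto a closed set.
\end{enumerate}
\end{fact}

The next lemma follows the proof of Theorem 3.3 in \cite{K2}. We give the details because we need to prescribe the extension on two closed sets. We use repeatedly that $\cl(Z)\cap\cl(Z')=\cl(Z\cap Z')$ for subsets $Z,Z'$ of an independent set.

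\begin{lem}\label{extend}
Let $\psi:X\to X'$ be a bijection between independent sets, and let $X_1,X_2\subseteq X$ have infinite intersection. For $i=1,2$, let $f_i:\cl(X_i)\to\cl(\psi(X_i))$ be an isomorphism agreeing with $\psi$ on $X_i$. If $f_1,f_2$ agree on $\cl(X_1\cap X_2)$ then $f_1\cup f_2\cup\psi$ extends to an isomorphism $\cl(X)\to\cl(X')$.
\end{lem}

\begin{proof}
Fix a countably infinite $X_0\subseteq X_1\cap X_2$. For finite $Y\subseteq X\setminus X_0$ we construct compatible isomorphisms $f_Y:\cl(X_0\cup Y)\to\cl(\psi(X_0\cup Y))$ which agree with $\psi$. Their union will be the required map. We use induction on $|Y|$. If $Y\subseteq X_i$, we restrict $f_i$. For any other singleton we use Fact \ref{qm}(3).

In the remaining case $Y=\{y_1,\dots,y_n\}$ with $n\geq2$. Let $h_i$ be the map already defined on $H_i=\cl(X_0\cup(Y\setminus\{y_i\}))$. We show, by induction on $j$, that $h_1\cup\dots\cup h_j$ extends to an isomorphism on $N=\cl(X_0\cup Y)$ which agrees with $\psi$. For $j=1$ this is Fact \ref{qm}(3). Let $e$ be such an extension for $j-1$. By Fact \ref{qm}(4), it suffices to show that $h_1\cup\dots\cup h_j$ is a partial isomorphism.

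Let $T\subseteq H_1\cup\dots\cup H_j$ be finite. Choose $z\in X_0$ such that $T\subseteq\cl((X_0\cup Y)\setminus\{z\})$, and put $P=\cl((X_0\cup Y)\setminus\{z,y_j\})$. By Fact \ref{qm}(3) there is an automorphism $s$ of $N$ which fixes $P$ pointwise and interchanges $z$ and $y_j$. Put $s'=ese^{-1}$. Since $s(T)\subseteq H_j$, the partial isomorphism $\tau=s'^{-1}h_js$ is defined on $T$.

If $a\in T\cap H_i$ with $i<j$ then $s(a)\in H_i\cap H_j$, where $h_j$ agrees with $e$. So $\tau(a)=e(a)=h_i(a)$. If $a\in T\cap H_j$ then $a\in P$. Since $s'$ fixes $e(P)=h_j(P)$ pointwise, $\tau(a)=h_j(a)$. Thus $h_1\cup\dots\cup h_j$ agrees with $\tau$ on $T$.
\end{proof}

To amalgamate over $k$ itself we need a further ingredient, because there is then no spare basis element $z$. It is the case of two fields in Theorem 2.3 of \cite{BZ}, a result which originates in \cite{Z2}.

\begin{fact}\label{kummer}
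Let $A_1,A_2\subseteq M$ be algebraically closed fields which are algebraically independent over their intersection. Let $y',y$ be finite tuples from $M^\times$ which are jointly multiplicatively independent modulo $A_1^\times A_2^\times$. Let $E$ be generated by $A_1$, $A_2$, all roots of the coordinates of $y'$, and a finite tuple $c$. Then the Galois group over $E(y)$ of the extension obtained by adjoining all roots of the $n$ coordinates of $y$ is open in $\widehat{\mathbb Z}^n$.
\end{fact}

Allowing the tuple $c$ is harmless, since a finitely generated extension of the base replaces the Galois group by a closed subgroup of finite index.

\begin{lem}\label{overk}
Let $A_1,A_2$ be countable closed sets which are independent over $k$, and likewise $A_1',A_2'$. Any isomorphisms $f_i:A_i\to A_i'$ have a common extension to an isomorphism from $N=\cl(A_1\cup A_2)$ to $N'=\cl(A_1'\cup A_2')$.
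\end{lem}

\begin{proof}
For a subspace $U$ of finite linear dimension over $k$, let $\delta(U)$ denote $\delta(x/k)$ for a linear basis $x$ of $U$ over $k$. By Fact \ref{kirby}, $U$ is strong exactly when $\delta(U)=\dim(U)$, and every closed set is a directed union of such strong subspaces. For such $U_i\subseteq A_i$ we have $U_1\cap U_2=k$, and so
$$\delta(U_1+U_2)\leq\delta(U_1)+\delta(U_2)=\dim(U_1+U_2)\leq\delta(U_1+U_2).$$
Equality holds throughout. Hence $A_1+A_2$ is strong and the fields $A_1,A_2$ are algebraically independent over $k$. As $k$ is algebraically closed, they are linearly disjoint over it. The same is true of $A_1',A_2'$. Therefore $f_1\cup f_2$ extends to an isomorphism $A_1+A_2\to A_1'+A_2'$.

Suppose this has been extended to an isomorphism $f:U\to U'$, where $U\subseteq N$ and $U'\subseteq N'$ are strong and have finite linear dimension over $A_1+A_2$ and $A_1'+A_2'$. We show how to add a given $c\in N$ to the domain while keeping these properties. By symmetry and countability, a back-and-forth construction then completes the proof.

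Let $V\subseteq N$ be the least strong subspace containing $U$ and $c$. Choose linear bases $x'$ of $U$ over $A_1+A_2$ and $x$ of $V$ over $U$. The tuple $\exp(x',x)$ is multiplicatively independent modulo $A_1^\times A_2^\times$, because $\exp(A_i)=A_i^\times$ and the kernel of $\exp$ lies in $k$. By Fact \ref{kummer}, after dividing $x$ by a positive integer, we may assume that all compatible systems of roots of $y=\exp(x)$ are conjugate over $K_U(x,y)$.

Let $I$ be the ideal of polynomials over $K_U$ vanishing at $(x,y)$. Let $a\subseteq K_U$ be a finite set containing $x'$ and the coefficients of a set of generators of $I$. Let $X_i$ be a basis of $A_i$ for the pregeometry. There is an isomorphism $\theta:N\to N'$ which agrees with $f$ on $X_1\cup X_2\cup a$. Indeed, take a finite $Y\subseteq X_1\cup X_2$ with $a\subseteq\cl(Y)$. Extend the restriction of $f$ to $k\cup Y\cup a$ over $\cl(Y)$ by Fact \ref{qm}(1) and (2), and then apply Fact \ref{qm}(3).

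We have $\theta(A_i)=A_i'$, and so $\theta(U)=U'$ and $\theta(K_U)=K_{U'}$. The ideals $\theta(I)$ and $f(I)$ have the same generators. Hence $f$ extends to a field isomorphism on $K_U(x,y)$ which sends $(x,y)$ to $(\theta(x),\theta(y))$. By the conjugacy of the systems of roots, it extends further so as to send $\exp(x/l)$ to $\theta(\exp(x/l))$ for every $l\geq1$. The group $\Gamma_V$ is generated by $\Gamma_U$ and the points $(x_i/l,\exp(x_i/l))$. So the extension is an isomorphism from $V$ to the strong subspace $\theta(V)$.
\end{proof}

\begin{prop}\label{amalgam}
Let $f:A\to A'$ be an isomorphism between small closed sets.
\begin{enumerate}
\item For any bijection $\psi$ from a basis of $M$ over $A$ to a basis of $M$ over $A'$, the map $f\cup\psi$ extends to an element of $G$.
\item For $i=1,2$, let $f_i:A_i\to A_i'$ be isomorphisms between small closed sets which extend $f$. Suppose $A_1,A_2$ are independent over $A$ and $A_1',A_2'$ are independent over $A'$. Assume either that $\dim(A)$ is infinite, or that $A=k$ and the $A_i$ are countable. Then $f_1\cup f_2$ extends to an element of $G$.
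\end{enumerate}
\end{prop}

\begin{proof}
For (1), Fact \ref{qm}(3) lets us assume that $\dim(A)$ is infinite. We then apply Lemma \ref{extend} with $f_1=f_2=f$. For (2), extend $f_1\cup f_2$ to $\cl(A_1\cup A_2)$ by Lemma \ref{extend} or Lemma \ref{overk}, and then apply (1).
\end{proof}

The rest of this section adapts the method of \cite{L1,L2}, which is also used in \cite{BCHM}. Fix $g\in G\setminus\{1\}$. For a closed set $A$, let $G(A)$ be the group of isomorphisms $A\to A$. We put
$$W(u,v)=ugu^{-1}vg^{-1}v^{-1}.$$
This makes sense in $G(A)$ whenever $g(A)=A$ and $u,v\in G(A)$.

\begin{lem}\label{two}
Let $A\subseteq B$ be small closed sets with $g(A)=A$. Assume either that $\dim(A)$ is infinite, or that $A=k$ and $B$ is countable. Let $u,v\in G(A)$, and let $\varphi\in G(B)$ extend $W(u,v)$. Then $u,v$ have extensions $u',v'\in G$ such that $W(u',v')$ extends $\varphi$.
\end{lem}

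\begin{proof}
If $C$ is small and closed, with $g(C)=C$, then Lemma \ref{bounded} gives an element $b$ with $g(b)\notin\cl(C\cup\{b\})$. Necessarily $b\notin C$, so $b,g(b)$ are independent over $C$. Apply this recursively $\dim(B/A)$ times, taking for $C$ the closure of $A$ and the $g$-orbits of the elements already chosen. Let $P$ be the closure of $A$ and the chosen elements. Then $\dim(P/A)=\dim(B/A)$, and $P,g(P)$ are independent over $A$.

Choose a closed $D\supseteq A$ which is independent of $B$ over $A$ and has the same dimension over $A$. We claim that if $w\in G(A)$ and $j:D\to B$ is an isomorphism extending $wgw^{-1}$, then some extension $w'\in G$ of $w$ satisfies $w'gw'^{-1}|_D=j$.

By Proposition \ref{amalgam}(1), $w$ extends to an isomorphism $e:P\to D$. The isomorphism $jeg^{-1}:g(P)\to B$ also extends $w$. By Proposition \ref{amalgam}(2), these have a common extension $w'\in G$. Then $w'g=jw'$ on $P$, which proves the claim.

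Now choose an isomorphism $j:D\to B$ extending $vgv^{-1}$. Then $\varphi j$ extends $ugu^{-1}$. Apply the claim to $(v,j)$ and to $(u,\varphi j)$. The resulting $v'$ and $u'$ satisfy $W(u',v')|_B=\varphi jj^{-1}=\varphi$.
\end{proof}

\begin{prop}\label{four}
For every $h\in G$ there are $u_1,\dots,u_4\in G$ such that
\begin{equation}\label{word}
h=W(u_1,u_2)\,W(u_3,u_4).
\end{equation}
\end{prop}

\begin{proof}
By an approximation we mean a small closed set $A$ together with $u_1,\dots,u_4\in G(A)$ such that $g(A)=h(A)=A$ and \eqref{word} holds on $A$. We also require that $A=k$ or that $\dim(A)$ is infinite. The set $k$, with the identity maps, is an approximation. We show that an approximation can be extended to contain any given $m\in M$ without increasing its cardinality.

Put $B_0=A$ and extend $u_3,u_4$ to elements of $G$. Choose a closed $B_1\supseteq A\cup\{m\}$ of infinite dimension and cardinality $|A|$ which is mapped onto itself by $g,h,u_3,u_4$. Restrict $u_3,u_4$ to $B_1$.

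Suppose inductively that one of the pairs $(u_1,u_2)$, $(u_3,u_4)$ is defined on $B_n$, that the other is defined on $B_{n-1}$, and that \eqref{word} holds on $B_{n-1}$. Solving \eqref{word} for the factor belonging to the latter pair gives an element $\varphi\in G(B_n)$, which extends the value of that factor on $B_{n-1}$. By Lemma \ref{two}, the latter pair extends to a pair in $G$ whose factor agrees with $\varphi$ on $B_n$. Choose a closed $B_{n+1}\supseteq B_n$ of cardinality $|A|$ which is mapped onto itself by $g$, $h$ and the new pair. Restrict that pair to $B_{n+1}$. Now \eqref{word} holds on $B_n$, and the roles of the pairs are interchanged. The union of the $B_n$ carries the required approximation.

Enumerate $M$ in order type $|M|$ and add its elements one at a time, taking unions at limit stages. The approximation at stage $\xi$ has cardinality at most $|\xi|+\aleph_0$, so it is small. The unions of the maps over all stages are elements of $G$ satisfying \eqref{word}.
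\end{proof}

\begin{prop}\label{simple}
The group $G$ is simple and has cardinality $2^{|M|}$. Let $L$ be a group of field automorphisms of $M$ in which $G$ is a normal subgroup. Then every non-trivial normal subgroup of $L$ contains $G$.
\end{prop}

\begin{proof}
By Proposition \ref{amalgam}(1), every permutation of a basis of $M$ extends to an element of $G$. This gives the cardinality. Simplicity follows from Proposition \ref{four}, since $g\neq1$ was arbitrary.

A normal subgroup of $L$ which does not contain $G$ meets $G$ trivially, and so centralises it. Let $\sigma$ belong to such a subgroup. If $\sigma(x)\notin\cl(x)$ for some $x$, then permuting a suitable basis gives an element of $G$ which fixes $x$ and moves $\sigma(x)$. That element does not commute with $\sigma$. So $\sigma(x)\in\cl(x)$ for all $x$, and $\sigma$ is the identity by Lemma \ref{bounded}.
\end{proof}

\section{Proofs of the main results}

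We begin with a more precise form of Theorem \ref{zilber}.

\begin{thm}
Let $\B$ be Zilber's exponential field of some uncountable cardinality, and let $G=\Aut(\B/\ecl(\emptyset))$. If $g\in G$ is not the identity then every element of $G$ is a product of four conjugates of $g$ and $g^{-1}$. The group $G$ is simple and is contained in every non-trivial normal subgroup of $\Aut(\B)$.
\end{thm}

\begin{proof}
Apply Propositions \ref{four} and \ref{simple} in case (B), with $L=\Aut(\B)$.
\end{proof}

To identify the quotient in Theorem \ref{main} we use the uniqueness of the blurred exponential field. An irreducible variety $V\subseteq\C^n\times(\C^\times)^n$ is \emph{free} if no non-zero integer linear form in the first $n$ coordinates, and no non-trivial Laurent monomial in the last $n$, is constant on it. It is \emph{rotund} if its image under each $n\times n$ integer matrix has dimension at least the rank of the matrix. Here the matrix acts additively on $\C^n$ and multiplicatively on $(\C^\times)^n$.

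\begin{fact}\label{categorical}
Consider the following conditions on a divisible subgroup $\Gamma'\subseteq\C\times\C^\times$.
\begin{enumerate}
\item It projects onto both factors, and $\Gamma'\cap(k\times\C^\times)=\Gamma'\cap(\C\times k^\times)=k\times k^\times$.
\item If $n\geq1$ points of $\Gamma'$ are linearly independent modulo $k\times k^\times$, their coordinates have transcendence degree at least $n+1$ over $k$.
\item The group $\Gamma'^n$ meets every free and rotund subvariety of $\C^n\times(\C^\times)^n$ of dimension $n$ in a Zariski-dense set.
\item Countable sets have countable closure in the pregeometry given by the predimension $\td(\gamma/k)-\ldim_\Q(\gamma/(k\times k^\times))$ on tuples $\gamma$ from $\Gamma'$.
\end{enumerate}
The group $\Gamma$ of case \textup{(C)} satisfies these conditions. If $\Gamma'$ also does, then every automorphism of the field $k$ extends to a field automorphism of $\C$ which takes $\Gamma$ onto $\Gamma'$.
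\end{fact}

The first assertion is proved in \cite{K3}. The second is the categoricity over a countable closed subfield from Section 11 of \cite{BK}, on which the isomorphism theorem of \cite{K3} is based. We can now prove Theorem \ref{main} in full.

\begin{thm}\label{mainfull}
The group $\Aut(\cG)$ is naturally isomorphic to the group of field automorphisms $\sigma$ of $\C$ such that $\sigma(k)=k$ and, for some $\lambda_\sigma\in k^\times$,
$$\sigma(e^x)\in k^\times e^{\lambda_\sigma\sigma(x)}\quad\text{for all }x\in\C.$$
The map $\sigma\mapsto(\lambda_\sigma,\sigma|_k)$ is a surjective homomorphism onto $k^\times\rtimes\Aut(k)$. Its kernel $S$ is simple, has cardinality $2^{2^{\aleph_0}}$, and is contained in every non-trivial normal subgroup of $\Aut(\cG)$.
\end{thm}

\begin{proof}
The closure of a finite subset of $\C$ is countable. So $\C$ has infinite dimension and $|k|<|\C|$. The first assertion now follows from Propositions \ref{reconstruct} and \ref{lambda}, which also show that $\lambda_\sigma$ is unique.

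For two such automorphisms $\sigma$ and $\tau$,
$$\sigma\tau(e^x)\in k^\times\sigma\bigl(e^{\lambda_\tau\tau(x)}\bigr)=k^\times e^{\lambda_\sigma\sigma(\lambda_\tau)\sigma\tau(x)}.$$
Hence $\lambda_{\sigma\tau}=\lambda_\sigma\sigma(\lambda_\tau)$, and the map is a homomorphism. Its kernel consists of the field automorphisms which fix $k$ pointwise and preserve $\Gamma$. This is the group $G$ of case (C), so the assertions about $S$ follow from Proposition \ref{simple}.

It remains to prove surjectivity. Let $\lambda\in k^\times$ and $\theta\in\Aut(k)$. Let $\Gamma_\lambda$ be the image of $\Gamma$ under $(x,y)\mapsto(x/\lambda,y)$. This map is an automorphism of the algebraic group $\C\times\C^\times$ defined over $k$. It preserves linear dimensions, transcendence degrees over $k$, freeness and rotundity. Therefore $\Gamma_\lambda$ satisfies the four conditions of Fact \ref{categorical}. So $\theta$ extends to a field automorphism $\sigma$ of $\C$ with $\sigma(\Gamma)=\Gamma_\lambda$. Since $\Gamma_\lambda=\{(x,y):y\in k^\times e^{\lambda x}\}$, this $\sigma$ belongs to $\Aut(\cG)$ and has image $(\lambda,\theta)$.
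\end{proof}

\end{document}
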